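\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ly}{\mathcal L}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A Short Proof of Global Existence for the Three-Dimensional Full
Compressible Navier--Stokes System with Vacuum and Large Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

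\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Li that the full compressible
Navier--Stokes system in $\R^3$ has a unique global classical solution for data
of small energy which may contain vacuum and oscillate strongly. The main
observation is that, along particle paths, the temperature deviation is bounded
below by the material derivative of a small potential, up to a small error. The
density can then be bounded using one first-order Lyapunov functional, and the
higher estimates need no smallness. The companion theorem on weak solutions
follows from the same inequalities.
\end{abstract}

\section{Introduction}

The density $\rho\ge0$, velocity $u$ and temperature $\te\ge0$ of a viscous,
heat-conducting ideal gas in $\R^3$ satisfy
\begin{equation}\label{cons}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\div S,\\
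(\rho E)_t+\div(\rho Eu+Pu)=\div(\ka\na\te+Su),
\end{cases}
\end{equation}
where
\[
P=R\rho\te,\quad E=\tfrac12|u|^2+c\te,\quad c=\frac R{\gamma-1},\quad
S=\mu\big(\na u+(\na u)^{\rm tr}\big)+\lambda(\div u)I .
\]
The constants obey $R,\ka,\mu>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$. In
particular $\mu+\lambda>0$ and $Q\triangleq S:\na u\ge0$. Write
$\dot f=D_tf\triangleq f_t+u\cdot\na f$ and
$Lu\triangleq\mu\Delta u+(\mu+\lambda)\na\div u$. For regular solutions
\eqref{cons} is equivalent to
\begin{equation}\label{ns}
\begin{cases}
\dot\rho=-\rho\div u,\\
\rho\dot u=Lu-\na P,\\
c\rho\dot\te=\ka\Delta\te+\Gamma,\qquad\Gamma\triangleq Q-P\div u.
\end{cases}
\end{equation}
We prescribe
\begin{equation}\label{data}
(\rho,u,\te)|_{t=0}=(\rho_0,u_0,\te_0),\qquad
(\rho,u,\te)\to(1,0,1)\ \text{ as }|x|\to\infty .
\end{equation}

Away from vacuum, global solutions near a constant state were constructed by
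Matsumura--Nishida \cite{MN} for smooth data and by Hoff \cite{Hoff} for
discontinuous data. With vacuum, there are the weak solutions of Lions
\cite{L2} and Feireisl \cite{F}, the local strong solutions of Cho--Kim
\cite{CK}, and the global isentropic classical solutions of Huang--Li--Xin
\cite{HLX}. The problem \eqref{ns}--\eqref{data} with vacuum and small energy
was solved by Huang--Li \cite{HL}. Later work on the heat-conducting system
\cite{WZ,Li,LXZ,Wen,XZ1} treats vacuum at infinity, and \cite{XZ2} treats
isentropic flow with positive density at infinity. These results do not cover
\eqref{data}. Our purpose is to give a simpler proof of the theorems of
\cite{HL}.

We first fix notation. Function spaces and unmarked integrals are over $\R^3$,
$\|\cdot\|_p$ is the $L^p$ norm, and $\si(t)\triangleq\min\{1,t\}$. Set
\[
\phi\triangleq\te-1,\quad U\triangleq(u,\phi),\quad\nu\triangleq2\mu+\lambda,
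\quad\Pi\triangleq P-R,\quad G\triangleq\nu\div u-\Pi,\quad
\omega\triangleq\na\times u .
\]
With $h(s)\triangleq s\log s-s+1$, $\Phi_1(s)\triangleq s-\log s-1$,
$\Phi_2(s)\triangleq\frac12(s-1)^2$ and $\Phi\triangleq\Phi_1+\Phi_2$, the
initial energy is
\[
C_0\triangleq\int\Big(\tfrac12\rho_0|u_0|^2+Rh(\rho_0)+c\rho_0\Phi(\te_0)\Big)dx .
\]
The main theorem is the following.

\begin{theorem}[Huang--Li]\label{th1}
Let $M>0$, $\bar\rho>2$ and $q\in(3,6)$. There is $\ve>0$, depending only on
$\mu,\lambda,\ka,R,\gamma,\bar\rho,M$, with the following property. Suppose
that $\rho_0-1\in H^2\cap W^{2,q}$, $(u_0,\te_0-1)\in H^2$, $C_0\le\ve$,
\begin{equation}\label{size}
\rho_0\ge0,\quad\sup\rho_0<\bar\rho,\quad\te_0\ge0,\quad\|\na u_0\|_2\le M,
\end{equation}
and that for some $g_1,g_2\in L^2$
\begin{equation}\label{comp}
-Lu_0+R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g_1,\qquad
\ka\Delta\te_0+Q(u_0)=\sqrt{\rho_0}\,g_2 .
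\end{equation}
Then \eqref{ns}--\eqref{data} has exactly one classical solution on
$\R^3\times(0,\infty)$ such that
\begin{equation}\label{bds}
0\le\rho\le2\bar\rho,\qquad\te\ge0,
\end{equation}
and, for all $0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
\rho-1\in C([0,T];H^2\cap W^{2,q}),\quad U\in C([0,T];H^2),\\
u\in L^\infty(\tau,T;H^3\cap W^{3,q}),\quad\phi\in L^\infty(\tau,T;H^4),\\
U_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{cases}
\end{equation}
For all $p\in(2,\infty)$ and $r\in[2,6)$, it satisfies
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|\rho-1\|_p+\|\na u\|_r+\|\na\te\|_r\big)=0 .
\end{equation}
\end{theorem}

The method also gives the second theorem of \cite{HL}, which concerns
discontinuous data.

\begin{definition}\label{def}
A weak solution is a triple with $\rho-1\in L^\infty(0,T;L^2\cap L^\infty)$ and
$U\in L^2(0,T;H^1)$ for every $T<\infty$, which satisfies \eqref{cons} against
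test functions in $C_c^\infty(\R^3\times[0,\infty))$, with initial values
$\rho_0$, $\rho_0u_0$ and $\frac12\rho_0|u_0|^2+c\rho_0\te_0$.
\end{definition}

\begin{theorem}[Huang--Li]\label{th2}
Let $M>0$ and $\bar\rho>2$. There are $\ve,C>0$, depending only on
$\mu,\lambda,\ka,R,\gamma,\bar\rho,M$, such that for data with \eqref{size} and
$C_0\le\ve$ there is a weak solution with the following properties. It obeys
\eqref{bds} a.e., and it solves $c(\rho\te)_t+c\div(\rho\te u)=\ka\Delta\te+\Gamma$
weakly, with initial value $\rho_0\te_0$ for $\rho\te$. For each $t>0$ one has
$u,\omega,G,\na\te\in H^1$. For all $p\in(2,\infty)$ and $r\in[2,6)$,
\begin{gather}
\rho-1\in C([0,\infty);L^2\cap L^p),\qquad
\rho u,\ \rho|u|^2,\ \rho\phi\in C([0,\infty);H^{-1}),\label{w1}\\
u\in C((0,\infty);L^2),\qquad\phi\in C((0,\infty);W^{1,r}),\label{w2}\\
\lim_{t\to\infty}\big(\|\rho-1\|_p+\|u\|_p+\|u\|_\infty+\|\na\te\|_r\big)=0.
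\label{w3}
\end{gather}
Moreover,
\begin{gather}
\sup_{t>0}\|u\|_{H^1}+\int_0^\infty\|(\rho u)_t+\div(\rho u\otimes u)\|_2^2\,dt
\le C,\label{w4}\\
\sup_{t>0}\big(\|\rho-1\|_2^2+\|\sqrt\rho\,U\|_2^2\big)
+\int_0^\infty\|\na U\|_2^2\,dt\le CC_0^{1/3},\label{w5}\\
\begin{aligned}
&\sup_{t>0}\big(\si^2\|\na u\|_6^2+\si^4\|\phi\|_{H^2}^2\big)\\
&\quad+\int_0^\infty\big(\si^2\|u_t\|_2^2+\si^2\|\na\dot u\|_2^2
+\si^4\|\te_t\|_{H^1}^2\big)dt\le CC_0^{1/3}.
\end{aligned}\label{w6}
\end{gather}
\end{theorem}

\begin{remark}
The statements follow the 2011 preprint version of \cite{HL}. There
\eqref{w5} and \eqref{w6} have the weaker bounds $CC_0^{1/4}$ and $CC_0^{1/8}$.
The definition of weak solution there is written with $U\in L^2(0,\infty;H^1)$,
but the construction gives this on finite intervals only, together with
$\na U\in L^2(0,\infty;L^2)$. Definition \ref{def} and \eqref{w5} record that
reading.
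\end{remark}

\begin{remark}
Besides textbook inequalities and compactness theorems, we quote only local
existence for smooth data without vacuum and the DiPerna--Lions commutator
lemma. We use no result of \cite{HL}, no local theory with vacuum, and no
blow-up criterion from the literature.
\end{remark}

Let us describe the proof and its sources. The central task is to bound the
density uniformly in time. Where $\rho\ge2$,
\begin{equation}\label{path}
\nu D_t\log\rho=-G-R(\rho\te-1)\le-R-G-2R\phi .
\end{equation}
In \cite{HL}, both $G$ and $\phi$ are estimated in $L^\infty$. This requires
time-weighted bounds on $\na\dot u$, $\dot\te$ and $\na^2\te$ before the density
is under control, and leads to a continuity argument with five coupled
hypotheses. The term $G$ can instead be written as the material derivative of a
potential of $\rho u$, plus a commutator. This device goes back to Lions
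\cite{L2} and Desjardins \cite{D}. Our closest models are its uses by Jinkai Li
\cite{Li} and by Xu--Zhong \cite{XZ2}. In \cite{Li} the pressure vanishes at
infinity and can be dropped by its sign, and in \cite{XZ2} it is a function of
the density. Neither paper meets the term $-2R\phi$, which expresses that a cold
particle is compressed by the surrounding pressure.

The new step is to apply the same device to the temperature equation. The
operator $(1-\Delta)^{-1}$ has a positive kernel and $Q\ge0$, so $-\phi$ is at
most the material derivative of a potential of $\rho\phi$, plus a small error.
Only first-order energy bounds are needed for this. They come from one Lyapunov
functional, and the only continuity hypothesis left in the density estimate is
$\rho\le2\bar\rho$.

The higher estimates are shortened as well. We differentiate the equations with
Hoff's operator \cite{Hoff}, but replace the intermediate energy estimates by
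interpolation between consecutive material derivatives. One Gronwall argument
then bounds $\dot U$ uniformly in time, and a second bounds $t\ddot U$. The
density gradient is treated by the logarithmic argument of \cite{BKM,HLX2}, as in
\cite{HL}. No separate $H^3$ estimate of the density is needed.

Section 2 collects the tools. Sections 3 and 4 contain the lower-order and
higher-order estimates, and Section 5 completes the proofs.

\section{Preliminaries}

Put $V\triangleq(\rho-1,U)$. We call data \emph{smooth} if $V_0\in H^s$ for all
$s$ and $\inf\rho_0,\inf\te_0>0$. A solution is \emph{smooth} on $[0,T]$ if
$V\in C^\infty([0,T];H^s)$ for all $s$ and $\rho,\te$ have positive lower bounds.

We quote the classical local theorem \cite{K} (see also \cite{MN}). For an
integer $s\ge4$, data with $V_0\in H^s$ and $\inf\rho_0,\inf\te_0>0$ give a
unique solution with $V\in C([0,T_0];H^s)$, $U\in L^2(0,T_0;H^{s+1})$ and
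$\inf\rho,\inf\te>0$. The time $T_0$ depends only on $s$, an upper bound for
$\|V_0\|_{H^s}$, and positive lower bounds for $\rho_0,\te_0$.

\begin{lemma}\label{local}
Smooth data generate a smooth solution on a maximal interval $[0,T^*)$. If
$T^*<\infty$, then $\sup_{t<T^*}\|V\|_{W^{1,\infty}}=\infty$.
\end{lemma}

\begin{proof}
Consider an $H^s$ solution on a bounded interval where $\|V\|_{W^{1,\infty}}$ is
bounded. The continuity equation, and the maximum principle for
$c\rho\dot\te-\ka\Delta\te+R\rho\te\div u\ge0$, keep $\rho$ and $\te$ away from
zero. The equations for $U$ have the form
\[
U_t=\div(\rho^{-1}\mathbb A\na U)+\mathcal N(V,\na V),
\]
with $\mathbb A$ constant and positive definite, and $\mathcal N$ smooth with
$\mathcal N(0,0)=0$. For $|\alpha|\le s$, the Moser inequalities
\cite[Chapter 2]{Maj} bound $\|[\pa^\alpha,u]\na\rho\|_2$,
$\|[\pa^\alpha,\rho^{-1}]\na U\|_2$ and $\|\mathcal N\|_{H^{s-1}}$ by
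$C\|V\|_{H^s}$. They bound $\|\rho\div u\|_{H^s}$ by
$C(\|V\|_{H^s}+\|\na U\|_{H^s})$. The $H^s$ energy estimate is therefore
\[
\ddt\|V\|_{H^s}^2+C^{-1}\|\na U\|_{H^s}^2
\le C\|V\|_{H^s}\big(\|V\|_{H^s}+\|\na U\|_{H^s}\big).
\]
So $\|V\|_{H^s}$ stays bounded and the solution continues. In particular its
life span does not depend on $s$. Smoothness in $t$ follows from the equations.
\end{proof}

We use the Sobolev and Morrey inequalities
\[
\|f\|_6\le C\|\na f\|_2,\quad\|f\|_\infty\le C\|f\|_{W^{1,6}},\quad
|f(x)-f(y)|\le C\|\na f\|_6|x-y|^{1/2}
\]
without comment. The first one and H\"older's inequality give
\begin{equation}\label{poin}
\|f\|_2\le\|\rho f\|_2+C\|\rho-1\|_3\|\na f\|_2,\qquad
\|fg\|_{H^{-1}}\le C\|f\|_3\|g\|_2 .
\end{equation}
Since $\ddt\int f=\int(\dot f+f\div u)$, we also have
\begin{equation}\label{tr}
\ddt\int\rho f=\int\rho\dot f,\qquad
\Big|\ddt\|f\|_p\Big|\le\|\dot f\|_p+\|f\div u\|_p .
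\end{equation}
With $\T\triangleq S-\Pi I$, the momentum equation and the heat source read
\begin{equation}\label{mom}
\rho\dot u=\div\T=\na G-\mu\na\times\omega,\qquad\Gamma=\T:\na u-R\div u .
\end{equation}

\begin{lemma}
For a smooth solution, $2\le p\le6$, $j=0,1$ and any number $\Lambda\ge e$,
\begin{gather}
\|(\na G,\na\omega)\|_p\le C\|\rho\dot u\|_p,\qquad
\|\na u\|_p\le C\|(G,\omega,\Pi)\|_p,\label{ell1}\\
\|\na^{j+2}u\|_p\le C\|\na^j(\rho\dot u+\na P)\|_p,\qquad
\|\na^2\te\|_p\le C\|(\rho\dot\te,\Gamma)\|_p,\label{ell2}\\
\|\na u\|_\infty\le C\big(\|\na u\|_2+\|(\div u,\omega)\|_\infty\log\Lambda
+\Lambda^{-1}\|\na^2u\|_6\big).\label{log}
\end{gather}
\end{lemma}

\begin{proof}
The first two lines follow from \eqref{ns}, \eqref{mom} and the $L^p$
boundedness of the Riesz transforms. The last is a form of the inequality of
\cite{BKM}. In a Littlewood--Paley decomposition of $\na u$, the low frequencies
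are bounded by $C\|\na u\|_2$. The $n$th block is bounded both by
$C\|(\div u,\omega)\|_\infty$ and by $C2^{-n/2}\|\na^2u\|_6$. Use the first bound
when $2^n\le\Lambda^2$ and the second otherwise.
\end{proof}

Next, let $K(x)\triangleq e^{-|x|}/(4\pi|x|)>0$ be the kernel of
$(1-\Delta)^{-1}$. Since $|\na^jK|\le C|x|^{-1-j}e^{-|x|/2}$,
\begin{equation}\label{ker}
K\in L^{6/5}\cap L^2,\quad\na K\in L^{4/3},\quad|x|^{1/2}\na K\in L^{3/2},\quad
|x|^{1/2}\na^2K\in L^{8/7}.
\end{equation}
The following commutator bounds will be used for the density. Repeated indices
are summed.

\begin{lemma}\label{comm}
A smooth solution satisfies, at every point,
\begin{align*}
|D_t(\pa_iK*(\rho u^i))-\pa_iK*(\rho\dot u^i)|&\le C\|\na u\|_6\|\rho u\|_8,\\
|D_t(K*(\rho\phi))-K*(\rho\dot\te)|&\le C\|\na u\|_6\|\rho\phi\|_3 .
\end{align*}
\end{lemma}

\begin{proof}
Let $(k,f)$ be $(\pa_iK,u^i)$ or $(K,\phi)$. From
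$(\rho f)_t=\rho\dot f-\div(\rho fu)$ we get
\begin{align*}
\big[D_t(k*(\rho f))-k*(\rho\dot f)\big](x)
&=\int k(x-y)\div_y\big[(u(x)-u(y))(\rho f)(y)\big]dy\\
&=\int(\na k)(x-y)\cdot(u(x)-u(y))(\rho f)(y)\,dy .
\end{align*}
The integration by parts is valid because the boundary term on $|x-y|=s$ is
$O(s)$. Now apply Morrey's inequality, H\"older's inequality and \eqref{ker}.
\end{proof}

Finally, we recall why solutions of transport equations are continuous in time.
Here and below $j_n$ is a standard mollifier of width $1/n$.

\begin{lemma}[\cite{DL}]\label{dl}
Let $2\le p<\infty$, $w\in L^\infty(0,T;L^p)$ and $\dot w\in L^1(0,T;L^p)$. Assume
either that $u\in L^1(0,T;W^{1,\infty})$, or that $u\in L^1(0,T;W^{1,p})$ and $w$
is bounded. Then $w\in C([0,T];L^p)$.
\end{lemma}

\begin{proof}
Let $w_n=j_n*w$. In both cases the commutator lemma \cite[Lemma 2.3]{L1} says
that $j_n*(u\cdot\na w)-u\cdot\na w_n\to0$ in $L^1(0,T;L^p)$. Hence $w_n$,
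$\dot w_n$ and $w_n\div u$ converge in that space. By \eqref{tr} applied to
$w_n-w_m$, the sequence is Cauchy in $C([0,T];L^p)$.
\end{proof}

\section{A priori estimates (I): Lower-order estimates}

Throughout this section $(\rho,u,\te)$ is a smooth solution on $[0,T]$ whose data
satisfy \eqref{size} and $C_0\le\ve_0\le1$. All constants depend only on
$\mu,\lambda,\ka,R,\gamma,\bar\rho,M$. Define
\begin{align*}
\E&\triangleq\int\Big(\tfrac12\rho|u|^2+Rh(\rho)+\tfrac c2\rho\phi^2\Big)dx,\\
\D&\triangleq\|\na u\|_2^2+\|\na\te\|_2^2+\|\sqrt\rho\,\dot u\|_2^2+\|\rho-1\|_6^2 .
\end{align*}

\begin{pro}\label{key}
If $\ve_0$ is small enough, then $\rho\le\frac32\bar\rho$ on $\R^3\times[0,T]$, and
\begin{equation}\label{low}
\sup_{[0,T]}\|u\|_{H^1}+\int_0^T\D\,dt\le C,\qquad
\sup_{[0,T]}\E+\int_0^T\big(\|\na U\|_2^2+\si\D\big)dt\le CC_0^{1/3}.
\end{equation}
\end{pro}

\begin{proof}
Apply Lemmas \ref{energy} and \ref{density} below on the largest interval
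$[0,T_1]\subset[0,T]$ on which $\rho\le2\bar\rho$. Since $\|\rho\|_\infty$ is
continuous in time, $T_1=T$.
\end{proof}

\begin{lemma}\label{energy}
If $\rho\le2\bar\rho$ on $[0,T]$ and $\ve_0$ is small enough, then \eqref{low} holds.
\end{lemma}

\begin{proof}
We have $h(\rho)\ge(\rho-1)^2/(4\bar\rho)$ and $\Pi=R(\rho-1)+R\rho\phi$. Together
with \eqref{ell1}, this gives
\begin{equation}\label{six}
\|\rho-1\|_2^2+\|\Pi\|_2^2\le C\E,\qquad
\|\Pi\|_6+\|\na u\|_6+\|u\|_\infty\le C\D^{1/2}.
\end{equation}
Put $\delta(t)\triangleq\|u\|_3+\|\rho-1\|_3$. Since $\div\T=\rho\dot u$, every
$\psi\in H^1$ satisfies
\begin{equation}\label{work}
\Big|\int\psi\,\T:\na u\Big|=\Big|\int u\cdot(\T\na\psi+\rho\dot u\,\psi)\Big|
\le C\delta\D^{1/2}\|\na\psi\|_2 .
\end{equation}

First, multiply the momentum equation by $u$ and the temperature equation by
$\Phi_i'(\te)$, and use $\ddt\int h(\rho)=\int(1-\rho)\div u$. For $i=1,2$ we
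obtain
\begin{equation}\label{id}
\begin{aligned}
&\ddt\int\Big(\tfrac12\rho|u|^2+Rh(\rho)+c\rho\Phi_i(\te)\Big)
+\int\big(Q+\ka\Phi_i''(\te)|\na\te|^2\big)\\
&\qquad=\int Q\,\Phi_i'(\te)+R\int\rho\big(\phi-\te\Phi_i'(\te)\big)\div u .
\end{aligned}
\end{equation}
For $i=1$ the last integral vanishes and $\Phi_1'\le1$. Hence
$\|\sqrt\rho\,u\|_2^2+\|\rho-1\|_2^2\le CC_0$. By the density bound,
\eqref{poin} and $\|u\|_3^2\le\|u\|_2\|u\|_6$, it follows that
\begin{equation}\label{small}
\|\rho-1\|_3+\|\rho-1\|_6^2\le CC_0^{1/3},\qquad
\|u\|_2+\delta^2\le CC_0^{1/3}(1+\|\na u\|_2^2).
\end{equation}
For $i=2$ the right side of \eqref{id} equals
\[
\int\phi\,(Q-R\rho\phi\div u)=\int\phi\,\T:\na u+R\int(\rho-1)\phi\div u,
\]
which is at most $C\delta\D^{1/2}\|\na\te\|_2$ by \eqref{work}. Since
$\int Q\ge\mu\|\na u\|_2^2$,
\begin{equation}\label{e1}
\E'+\mu\|\na u\|_2^2+\tfrac\ka2\|\na\te\|_2^2\le C\delta^2\D .
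\end{equation}

Next, as in \cite{HL,Li,XZ2}, multiply the momentum equation \eqref{mom} by
$u_t$ and use $\nu\div u_t=G_t+P_t$:
\[
\frac12\ddt\Big(\mu\|\omega\|_2^2+\frac1\nu\|G\|_2^2\Big)
+\|\sqrt\rho\,\dot u\|_2^2
=\int\rho\dot u\cdot(u\cdot\na u)-\frac1\nu\int P_tG .
\]
By \eqref{ns} and \eqref{mom},
\begin{gather*}
P_t=-\gamma R\div u-\div(\Pi u)+(\gamma-1)(\ka\Delta\te+\T:\na u),\\
\int G\div u=-\frac12\ddt\|\sqrt\rho\,u\|_2^2-\mu\|\omega\|_2^2 .
\end{gather*}
Let $\F\triangleq\mu\|\omega\|_2^2+\nu^{-1}\|G\|_2^2
+\gamma R\nu^{-1}\|\sqrt\rho\,u\|_2^2$. We use \eqref{work} with $\psi=G$, the bound
$\|u\cdot\na u\|_2+\|\Pi u\|_2\le C\delta\D^{1/2}$, and
$\|\na G\|_2\le C\|\sqrt\rho\,\dot u\|_2$. They give
\[
\tfrac12\F'+\|\sqrt\rho\,\dot u\|_2^2
\le C\|\sqrt\rho\,\dot u\|_2\big(\|\na\te\|_2+\delta\D^{1/2}\big),
\]
and therefore
\begin{equation}\label{e2}
\F'+\|\sqrt\rho\,\dot u\|_2^2\le C\|\na\te\|_2^2+C\delta^2\D .
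\end{equation}

We also need an $L^6$ version of the density damping used in \cite{HL}. The
continuity equation and $\nu\div u=R(\rho-1)+R\rho\phi+G$ yield
\begin{align*}
\ddt\|\rho-1\|_6^6&=-\int(5\rho+1)(\rho-1)^5\div u\\
&\le-\frac R\nu\|\rho-1\|_6^6+C\|\rho-1\|_6^5\big(\|\phi\|_6+\|G\|_6\big).
\end{align*}
Thus
\begin{equation}\label{e3}
\ddt\|\rho-1\|_6^2+\frac R{6\nu}\|\rho-1\|_6^2
\le C\big(\|\na\te\|_2^2+\|\sqrt\rho\,\dot u\|_2^2\big).
\end{equation}

Finally, set $\Ly\triangleq k_1\E+k_2\F+k_3\|\rho-1\|_6^2$, where $k_3$, $k_2$,
$k_1$ are chosen large in this order. By \eqref{ell1}, \eqref{six} and
\eqref{small},
\begin{equation}\label{equiv}
C^{-1}\|\na u\|_2^2\le\Ly\le C\big(\|\na u\|_2^2+\E+C_0^{1/3}\big).
\end{equation}
Combining \eqref{small}--\eqref{equiv}, we find a constant $C_1$ such that
\[
\Ly'+2\D\le C_1C_0^{1/3}(1+\Ly)\D,\qquad\Ly(0)\le C_1 .
\]
Take $\ve_0$ with $C_1\ve_0^{1/3}(2+C_1)\le1$. Then $\Ly'+\D\le0$ as long as
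$\Ly\le C_1+1$, and hence on all of $[0,T]$. With \eqref{small}, this proves the
first part of \eqref{low} and gives $\delta^2\le CC_0^{1/3}$. Integrating
\eqref{e1} now gives the bounds on $\E$ and $\na U$. Since
$(\si\Ly)'+\si\D\le\si'\Ly$, \eqref{equiv} gives
$\int_0^T\si\D\,dt\le\int_0^{\si(T)}\Ly\,dt\le CC_0^{1/3}$.
\end{proof}

We come to the main step.

\begin{lemma}\label{density}
If $\rho\le2\bar\rho$ on $[0,T]$ and $\ve_0$ is small enough, then
$\rho\le\frac32\bar\rho$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\chi=\ve_0^{1/24}$. By Lemma \ref{energy},
$\|\rho U\|_2+\|\Pi\|_2\le C\chi^4$. Interpolation and \eqref{six} give
\begin{equation}\label{interp}
\begin{gathered}
\|\rho u\|_4\le\|\rho u\|_2^{1/4}\|\rho u\|_6^{3/4}\le C\chi,\qquad
\|\rho u\|_8\le\|\rho u\|_2^{1/4}\|\rho u\|_\infty^{3/4}\le C\chi\D^{3/8},\\
\|\rho\phi\|_3\le\|\rho\phi\|_2^{1/2}\|\rho\phi\|_6^{1/2}\le C\chi\D^{1/4}.
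\end{gathered}
\end{equation}
By \eqref{ker}, the potential
\[
\Psi\triangleq\pa_iK*(\rho u^i)+\frac{2Rc}\ka K*(\rho\phi)
\]
satisfies $\|\Psi\|_\infty\le C(\|\rho u\|_4+\|\rho\phi\|_2)\le C\chi$.

Apply $(1-\Delta)^{-1}$ to $\Delta G=\div(\rho\dot u)$ and to the temperature
equation:
\begin{align*}
-G&=\pa_iK*(\rho\dot u^i)-K*G,\\
-\ka\phi&=cK*(\rho\dot\te)+K*(P\div u-\ka\phi)-K*Q .
\end{align*}
The term $-K*Q$ is nonpositive, and we discard it. Note that
\[
\|P\div u\|_2\le C\|\na u\|_2+C\|\rho\phi\|_3\|\na u\|_6,\qquad
\|G\|_2\le C\|\na u\|_2+C\chi .
\]
Lemma \ref{comm}, \eqref{ker}, \eqref{six} and \eqref{interp} therefore give
\begin{equation}\label{onesided}
\begin{aligned}
-G-2R\phi&\le\dot\Psi+C\|\na u\|_6\big(\|\rho u\|_8+\|\rho\phi\|_3\big)
+C\|\na U\|_2+C\chi\\
&\le\dot\Psi+C\chi(1+\D)+C\chi^{-1}\|\na U\|_2^2 .
\end{aligned}
\end{equation}

We conclude as in Zlotnik's lemma \cite{Z}. Follow a particle path on which
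$\rho(t)>\bar\rho$, and let $s<t$ be the last time at which $\rho=\bar\rho$ on
that path. On $[s,t]$ we have $\rho>2$ and $\te>0$, so \eqref{path} holds.
Integrating it and using \eqref{onesided} and \eqref{low}, we obtain
\[
\nu\log\frac{\rho(t)}{\bar\rho}\le-R(t-s)+C\chi(t-s)+C\chi .
\]
It suffices to choose $\ve_0$ so that $C\chi\le\min\{R,\nu\log\frac32\}$.
\end{proof}

From now on $\ve_0$ is as in Proposition \ref{key}. To differentiate the system
we use Hoff's operator $\widetilde D_tf\triangleq f_t+\div(fu)=\dot f+f\div u$.
Direct computation shows that
\begin{equation}\label{rules}
\begin{gathered}
\widetilde D_t(\rho f)=\rho\dot f,\qquad
D_t\pa_if=\pa_i\dot f-\pa_iu\cdot\na f,\\
\widetilde D_t\div F=\div(\dot F+F\div u-F\cdot\na u).
\end{gathered}
\end{equation}
Let $f\circ g$ denote any bilinear expression with constant coefficients, and put
\[
A\triangleq(\na u,P),\qquad A_1\triangleq(\na\dot u,R\rho\dot\te),\qquad
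A_2\triangleq(\na\ddot u,R\rho\ddot\te).
\]
Then $\dot A=A_1+A\circ\na u$, $\dot A_1=A_2+A_1\circ\na u$ and
$\Gamma=A\circ\na u$. Applying $\widetilde D_t$ to \eqref{ns} gives
\begin{equation}\label{d1}
\rho\ddot u=L\dot u+\div F_1,\qquad
c\rho\ddot\te=\ka\Delta\dot\te+\div f_1+\Gamma_1,
\end{equation}
where
\begin{equation}\label{src}
\begin{gathered}
F_1=-R\rho\dot\te I+A\circ\na u,\qquad f_1=\na\te\circ\na u,\\
\Gamma_1=A_1\circ\na u+A\circ\na\dot u+A\circ\na u\circ\na u .
\end{gathered}
\end{equation}
We abbreviate
\begin{gather*}
a\triangleq\|\sqrt\rho\,\dot u\|_2^2,\quad b\triangleq\|\sqrt\rho\,\dot\te\|_2^2,
\quad X\triangleq\|\na\dot u\|_2,\quad Y\triangleq\|\na\dot\te\|_2,\\
y\triangleq(1+\D)^{1/2},\qquad B\triangleq\D^{1/2}Y+\D y .
\end{gather*}

\begin{lemma}\label{diff}
The following inequalities hold on $[0,T]$:
\begin{gather}
b\le CB,\qquad\|\na^2\te\|_2^2\le C(b+\D y),\qquad a'+\mu X^2\le CB,\label{m1}\\
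\D'+\tfrac\mu2X^2\le CB,\qquad cb'+\ka Y^2\le Cy(X^2+B).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=|\na u|+\rho|\phi|$, so that $|A|\le C(\rho+W)$. By \eqref{low} and
\eqref{six}, $\|W\|_2\le C$ and $\|W\|_6^2\le C\D$. Interpolation gives
\[
\|W\|_3^2\le Cy,\qquad\|W\|_4^4+\big\||A||\na u|\big\|_2^2\le C\D y .
\]
First, multiply the temperature equation by $\dot\te$, without extracting a time
derivative:
\[
cb\le\ka\|\na\te\|_2Y+Cb^{1/2}\|\na u\|_2+C\|W\|_2\|\na u\|_3\|\dot\te\|_6
\le C\D^{1/2}(Y+b^{1/2}).
\]
Hence $b\le CB$. The bound on $\na^2\te$ follows from \eqref{ell2}. Since
$\|F_1\|_2^2\le CB$, multiplying $\eqref{d1}_1$ by $\dot u$ completes \eqref{m1}.

Next, by \eqref{rules},
\[
\ddt\|\na U\|_2^2\le2\D^{1/2}(X+Y)+C\|\na u\|_2\|\na U\|_4^2
\le\tfrac\mu2X^2+CB,
\]
because $\|\na U\|_4^2\le\|\na U\|_2^2+\|\na U\|_6^2\le CB$. Adding \eqref{e3} and
the last inequality of \eqref{m1} gives the bound on $\D'$.

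Finally, we have $\|f_1\|_2^2\le C\|W\|_3^2\|\na^2\te\|_2^2\le CyB$ and
\[
|\Gamma_1|\le C(\rho+W)\big(|\na\dot u|+\rho|\dot\te|+W^2\big).
\]
Multiplying $\eqref{d1}_2$ by $\dot\te$ thus yields
\[
\tfrac c2b'+\ka Y^2\le C(yB)^{1/2}Y+C\big(b^{1/2}+y^{1/2}Y\big)\big(X+B^{1/2}\big),
\]
and Young's inequality finishes the proof.
\end{proof}

\section{A priori estimates (II): Higher-order estimates}

We keep the assumptions of Section 3 and define $g_1,g_2$ by \eqref{comp}.
Constants may now also depend on $q$ and on an upper bound for
\begin{equation}\label{norm}
\|\rho_0-1\|_{H^2\cap W^{2,q}}+\|U_0\|_{H^2}+\|g_1\|_2+\|g_2\|_2 .
\end{equation}
They do not depend on the lower bounds of $\rho_0$ and $\te_0$.

\begin{lemma}\label{unif}
With $C$ independent of $T$,
\[
\sup_{[0,T]}\big(\D+b+\|\phi\|_{H^2}\big)
+\int_0^T\big(X^2+Y^2+\D+|\D'|\big)dt\le C .
\]
\end{lemma}

\begin{proof}
Since $(y^3)'=\frac32y\D'$, \eqref{m2} shows that for a large constant $k$
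\[
(ky^3+cb)'+X^2+\ka Y^2\le CyB\le\tfrac\ka2Y^2+C\D y^2 .
\]
At $t=0$ we have $\sqrt\rho\,\dot u=-g_1$ and
$c\sqrt\rho\,\dot\te=g_2-R\sqrt{\rho_0}\,\te_0\div u_0$, so $y(0)+b(0)\le C$. As
$y^2\le y^3$ and $\int_0^T\D\,dt\le C$, Gronwall's inequality bounds $y$, $b$ and
$\int_0^T(X^2+Y^2)dt$. The bound on $\phi$ follows from \eqref{m1} and
\eqref{poin}. Lastly, $\D\ge0$ and $\D'\le C(\D+Y^2)$ imply
$\int_0^T|\D'|\,dt\le C$.
\end{proof}

In particular $u$, $\te$ and $P$ are bounded, and $\na U$ is bounded in
$L^2\cap L^6$. In the rest of this section constants may also depend on an upper
bound for $T$. By \eqref{poin},
\[
N\triangleq1+\|\dot U\|_{H^1}\le C(1+X+Y),\qquad\int_0^TN^2dt\le C .
\]

\begin{lemma}\label{grad}
On $[0,T]$,
\[
\|\na\rho\|_{L^2\cap L^6}+\|u\|_{H^2}\le C,\qquad
\|\na u\|_{W^{1,6}}+\|V_t\|_2\le CN .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=e+\|\na\rho\|_2+\|\na\rho\|_6$. By \eqref{ell1} and \eqref{ell2},
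\begin{gather*}
\|(\div u,\omega)\|_\infty\le C+C\|(G,\omega)\|_{W^{1,6}}\le CN,\\
\|\na^2u\|_2\le C\Lambda,\qquad\|\na^2u\|_6\le C(N+\Lambda).
\end{gather*}
So \eqref{log} gives $\|\na u\|_\infty\le CN\log\Lambda$. Since
$|D_t\na\rho|\le C|\na u||\na\rho|+C|\na^2u|$, \eqref{tr} yields
$\Lambda'\le CN\Lambda\log\Lambda$. Hence $\Lambda\le C$, and the assertions follow.
\end{proof}

\begin{lemma}\label{second}
We have $\|\rho\dot U\|_{H^1}+\|(\rho\dot U)_t\|_{H^{-1}}\le CN$ and
\[
\sup_{[0,T]}t\big(N^2+\|\dot U\|_{H^2}\big)+\int_0^Tt^2\|\ddot U\|_{H^1}^2dt\le C .
\]
\end{lemma}

\begin{proof}
Put
\[
Z=1+\|\sqrt\rho\,\ddot U\|_2,\quad z=|\na U|,\quad z_1=|\dot U|+|\na\dot U|,\quad
\xi=(1+z)(z_1+z^2).
\]
Then $|A|\le C(1+z)$, $|A_1|\le Cz_1$ and $|\Gamma_1|\le C\xi$.

First, $F_1$ and $f_1$ are bounded in $L^2$, and $\|\Gamma_1\|_{H^{-1}}\le CN$ by
\eqref{poin}. So \eqref{d1} gives $\|\rho\ddot U\|_{H^{-1}}\le CN$. The first
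assertion follows, since $(\rho\dot U)_t=\rho\ddot U-\pa_i(\rho u^i\dot U)$ and
$\|\na\rho\|_3\le C$. Moreover,
$\|\sqrt\rho\,\ddot U\|_2^2\le CN\|\ddot U\|_{H^1}$ and
$\|\ddot U\|_{H^1}\le C(Z+\|\na\ddot U\|_2)$, whence
\begin{equation}\label{zint}
Z^2\le CN^2+CN\|\na\ddot U\|_2 .
\end{equation}

Next, we show that
\begin{equation}\label{zell}
N^2+\|\dot U\|_{H^2}+\|\xi\|_2\le CZ .
\end{equation}
We have $|a'|+|b'|\le CZ$ by \eqref{tr}, and $B\le C(1+Y)$. Then \eqref{m1} and
\eqref{m2} give $X^2+Y^2\le C(Z+Y)$, so $N^2\le CZ$. By \eqref{src} and Lemma
\ref{grad},
\begin{align*}
\|(\na F_1,\na f_1)\|_2&\le C\Big(\|\rho\dot\te\|_{H^1}
+\|\na u\|_\infty\|(\na A,\na^2\te)\|_2\\
&\qquad\quad+\|\na^2u\|_2+\|z\|_3\|\na^2u\|_6\Big)\le CN,\\
\|\xi\|_2&\le C(N+\|z_1\|_3)\le CN+CN^{1/2}\|\dot U\|_{H^2}^{1/2}.
\end{align*}
The $L^2$ elliptic estimate for \eqref{d1} reads
$\|\dot U\|_{H^2}\le C(Z+N+\|\xi\|_2)$, and \eqref{zell} follows.

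Finally, apply $\widetilde D_t$ to \eqref{d1}. By \eqref{rules},
\[
\rho D_t\ddot u=L\ddot u+\div(F_2-R\rho\ddot\te I),\qquad
c\rho D_t\ddot\te=\ka\Delta\ddot\te+\div f_2+\Gamma_2,
\]
where
\begin{align*}
F_2&=A_1\circ\na u+A\circ\na\dot u+A\circ\na u\circ\na u,\\
f_2&=\na\dot\te\circ\na u+\na\te\circ\na\dot u+\na\te\circ\na u\circ\na u,\\
\Gamma_2&=A_2\circ\na u+A\circ\na\ddot u+A_1\circ\na\dot u+O(z\xi).
\end{align*}
Thus $|F_2|+|f_2|\le C\xi$ and $|\Gamma_2|\le C\big((1+z)|A_2|+z_1^2+z\xi\big)$.
By \eqref{poin} and \eqref{zell},
\[
\|(F_2,f_2)\|_2\le CZ,\qquad\|\Gamma_2\|_{H^{-1}}\le C\big(\|\na\ddot u\|_2+NZ\big).
\]
Multiplying the two equations by $\ddot u$ and $\ddot\te$, we get
\begin{align*}
\ddt\|\sqrt\rho\,\ddot u\|_2^2+\mu\|\na\ddot u\|_2^2&\le CZ^2,\\
c\ddt\|\sqrt\rho\,\ddot\te\|_2^2+\ka\|\na\ddot\te\|_2^2
&\le C\|\na\ddot u\|_2^2+CN^2Z^2 .
\end{align*}
For suitable constants $k,k'>0$, the quantity
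$J=1+k\|\sqrt\rho\,\ddot u\|_2^2+k'\|\sqrt\rho\,\ddot\te\|_2^2$ is comparable to
$Z^2$ and satisfies $J'+2\|\na\ddot U\|_2^2\le CN^2J$. By \eqref{zint},
$2tJ\le t^2\|\na\ddot U\|_2^2+CN^2$. Therefore
\[
(t^2J)'+t^2\|\na\ddot U\|_2^2\le CN^2(1+t^2J).
\]
Gronwall's inequality and \eqref{zell} complete the proof.
\end{proof}

\begin{lemma}\label{top}
Let $\beta=\frac54-\frac3{2q}\in(\frac34,1)$. For $0<t\le T$,
\begin{equation}\label{t1}
\|\rho-1\|_{H^2\cap W^{2,q}}\le C,\qquad
\|\na^3u\|_{L^2\cap L^q}+\|D_t\na^2\rho\|_{L^2\cap L^q}\le Ct^{-\beta}.
\end{equation}
For $0<\tau<T$,
\begin{equation}\label{t2}
\sup_{[\tau,T]}\big(\|\phi\|_{H^4}+\|U_t\|_{H^2}\big)
+\int_\tau^T\|U_{tt}\|_{H^1}^2dt\le C(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\{2,q\}$ and $m=1+\|\na^2\rho\|_2+\|\na^2\rho\|_q$, so that
$\|\na\rho\|_\infty\le Cm$. Lemma \ref{second} and interpolation between $H^1$ and
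$H^2$ give $N+\|\na\dot u\|_p\le Ct^{-\beta}$. By \eqref{ell2},
$\|\na^2\te\|_p\le CN$, and then
\begin{align*}
\|\na^3u\|_p&\le C\big(\|\na\dot u\|_p+\|\na\rho\|_\infty\|(\dot u,\na\te)\|_p
+\|\na^2\rho\|_p+\|\na^2\te\|_p\big)\le Ct^{-\beta}m,\\
\|D_t\na^2\rho\|_p&\le C\big(\|\na u\|_\infty\|\na^2\rho\|_p
+\|\na\rho\|_\infty\|\na^2u\|_p+\|\na^3u\|_p\big)\le Ct^{-\beta}m .
\end{align*}
So $m'\le Ct^{-\beta}m$ by \eqref{tr}, which proves \eqref{t1}. Since $H^2$ is an
algebra, \eqref{t2} follows from Lemma \ref{second} and the identities
\begin{gather*}
\ka\Delta\phi=c\rho\dot\te-\Gamma,\qquad U_t=\dot U-u\cdot\na U,\\
U_{tt}=\ddot U-u\cdot\na\dot U-u_t\cdot\na U-u\cdot\na U_t,
\end{gather*}
used in this order.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{pro}\label{global}
Smooth data with \eqref{size} and $C_0\le\ve_0$ generate a global smooth
solution, and it satisfies the estimates of Sections 3 and 4.
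\end{pro}

\begin{proof}
The quantity \eqref{norm} is finite because $\inf\rho_0>0$. If $T^*<\infty$,
Lemmas \ref{grad} and \ref{top} bound $V$ in $W^{1,\infty}$ on $[T^*/2,T^*)$. This
contradicts Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $\ve=\ve_0/2$.

\emph{Step 1. Approximate data.} For small $\eta>0$ let
\[
\hat\rho=\frac{\rho_0+\eta}{1+\eta},\qquad\hat\te=\frac{\te_0+\eta}{1+\eta}.
\]
These lie between $1$ and $\rho_0$, respectively $\te_0$, so
$h(\hat\rho)\le h(\rho_0)$ and $\Phi(\hat\te)\le\Phi(\te_0)$. Also
$\hat\rho\le\rho_0+\eta$, and $\Phi(s)\le C|\log\eta|(s-1)^2$ for $s\ge\eta/2$.
The energy of $(\hat\rho,u_0,\hat\te)$ is therefore at most $C_0+C\eta|\log\eta|$.

Mollify this triple so finely that it changes by at most $\eta/4$ in
$(H^2\cap W^{2,q})\times H^2\times H^2$, in $L^\infty$, and in energy. This is
possible because $\hat\rho,\hat\te\ge\eta/2$. The resulting smooth data
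$(\rho_0^\eta,u_0^\eta,\te_0^\eta)$ satisfy \eqref{size} and have energy at most
$\ve_0$. They are within $C\eta$ of $(\rho_0,u_0,\te_0)$ in the above norms, and
$\rho_0^\eta\ge(\rho_0+\eta)/4$.

The left sides of \eqref{comp} are locally Lipschitz maps of $V_0\in H^2$ into
$L^2$. For the new data they equal $\sqrt{\rho_0}\,g_i+O(\eta)$ in $L^2$, so
$\|g_i^\eta\|_2\le2\|g_i\|_2+C\sqrt\eta$. Proposition \ref{global} thus gives
global solutions $V^\eta$ for which all our estimates are uniform in $\eta$.

\emph{Step 2. Existence and regularity.} The family $V^\eta$ is bounded in
$L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$ for every $T$. By the Arzel\`a--Ascoli
theorem, a subsequence converges in $C([0,T];H^1_{\rm loc})$ for every $T$, and
weakly in $H^2$ at every time. The limit solves \eqref{ns}--\eqref{data} and
satisfies \eqref{bds}. It inherits \eqref{t1}, \eqref{t2} and
$\dot U\in L^2(0,T;H^1)$. This gives the last two lines of \eqref{reg}.

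By interpolation, $V\in C([0,T];H^1\cap W^{1,4})$. Hence $\na P$ and $\Gamma$
belong to $C([0,T];L^2)$. By Lemma \ref{second},
\[
\rho\dot U\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2).
\]
So $Lu,\Delta\te\in C([0,T];L^2)$ by \eqref{ns}, that is, $U\in C([0,T];H^2)$.
Since $u\in L^2(0,T;W^{1,\infty})$ and $\beta<1$, Lemma \ref{dl} and \eqref{t1}
give $\na^2\rho\in C([0,T];L^2\cap L^q)$. This proves \eqref{reg}. By
interpolation and Sobolev embedding, $V$, $\na V$, $V_t$ and $\na^2U$ are
continuous for $t>0$, so the solution is classical.

\emph{Step 3. Uniqueness.} We use the usual energy argument (compare \cite{CK}).
Let $(\tilde\rho,\tilde u,\tilde\te)$ be another solution with \eqref{bds},
\eqref{reg} and the same data. The differences
$(\varrho,v,\zeta)=(\tilde\rho-\rho,\tilde u-u,\tilde\te-\te)$ satisfy
\begin{align*}
\varrho_t+\div(\varrho u)&=-\div(\tilde\rho v),\\
\tilde\rho(v_t+\tilde u\cdot\na v)-Lv
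&=-\varrho\dot u-\tilde\rho v\cdot\na u-\na(\tilde P-P),\\
c\tilde\rho(\zeta_t+\tilde u\cdot\na\zeta)-\ka\Delta\zeta
&=-c\varrho\dot\te-c\tilde\rho v\cdot\na\te+\tilde\Gamma-\Gamma .
\end{align*}
Let $d^2=\|\varrho\|_2^2+\|\sqrt{\tilde\rho}\,(v,\zeta)\|_2^2$, and let
$N=1+\|\dot U\|_{H^1}\in L^2(0,T)$ refer to the solution of Step 2. We have
$\tilde P-P=R(\tilde\rho\zeta+\varrho\te)$ and
\[
|\tilde\Gamma-\Gamma|\le C(1+|\na u|+|\na\tilde u|)\big(|\na v|+|\tilde P-P|\big).
\]
The first right side is bounded in $L^2$ by $C\|\na v\|_2$. By \eqref{poin}, the
second and third are bounded in $H^{-1}$ by $CNd$ and $C(Nd+\|\na v\|_2)$. Test
the equations with $\varrho$, $kv$ and $\zeta$, where $k$ is large, and use
\eqref{poin} again. For $t>0$ this gives
\[
\ddt\Big(\|\varrho\|_2^2+k\|\sqrt{\tilde\rho}\,v\|_2^2
+c\|\sqrt{\tilde\rho}\,\zeta\|_2^2\Big)
+\mu\|\na v\|_2^2+\ka\|\na\zeta\|_2^2\le CN^2d^2 .
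\]
Since $d(t)\to0$ as $t\to0$, Gronwall's inequality gives $d=0$ and
$\na v=\na\zeta=0$. The two solutions coincide.

\emph{Step 4. Large-time behavior.} By Lemma \ref{unif}, the functions $\D^\eta$
are bounded in $W^{1,1}(1,\infty)$. By Helly's theorem, a subsequence converges
at every $t\ge1$ to an integrable function $\D_*$ of bounded variation. Such a
function tends to zero at infinity. Weak lower semicontinuity and \eqref{six} give
\begin{equation}\label{helly}
\|\rho-1\|_6^2+\|\na U\|_2^2+\|\na u\|_6^2+\|u\|_\infty^2\le C\D_*(t)\to0 .
\end{equation}
Uniformly in time, $\rho-1$ is bounded in $L^2\cap L^\infty$ and $\na\te$ is
bounded in $L^6$. So \eqref{decay} follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1. Weighted estimates.} Consider a solution given by Proposition
\ref{global}, with constants as in Section 3. As long as $\si^2\D\le1$, we have
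$\si y\le\sqrt2$. Then \eqref{m2} and $b\le CB$ give
\begin{gather*}
(\si^2\D)'+\tfrac\mu2\si^2X^2\le C\si^2B+2\si\D,\qquad
(c\si^3b)'+\ka\si^3Y^2\le C\si^2(X^2+B),\\
\si^2B\le(\si\D)^{1/2}(\si^3Y^2)^{1/2}+\sqrt2\,\si\D .
\end{gather*}
Hence, for a large constant $k$,
\[
(k\si^2\D+c\si^3b)'+\si^2X^2+\tfrac\ka2\si^3Y^2\le C\si\D .
\]
By \eqref{low}, the integral of the right side is at most $CC_0^{1/3}$. After
decreasing $\ve_0$, $\si^2\D$ never reaches $1$. Using also \eqref{m1} and
\eqref{poin}, we obtain
\begin{equation}\label{wt}
\sup_{t>0}\big(\si^2\D+\si^3\|\phi\|_{H^2}^2\big)
+\int_0^\infty\big(\si^2X^2+\si^2B+\si^3Y^2\big)dt\le CC_0^{1/3}.
\end{equation}
By \eqref{poin} and \eqref{six},
\[
\|u_t\|_2^2\le C(\D+X^2),\qquad
\|\te_t\|_{H^1}^2\le C\big(B+Y^2+\D\|\phi\|_{H^2}^2\big).
\]
So smooth solutions satisfy \eqref{w4}--\eqref{w6}. They also satisfy
$\si\|(G,\omega)\|_{H^1}\le C$ by \eqref{ell1}, and
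$\|\D\|_{W^{1,1}(1,\infty)}\le C$ by \eqref{m2}. Finally, the identities
\begin{gather*}
(\rho u)_t=\rho\dot u-\div(\rho u\otimes u),\qquad
(\rho|u|^2)_t=2\rho u\cdot\dot u-\div(\rho|u|^2u),\\
c(\rho\phi)_t=\div(\ka\na\te-c\rho\phi u-Ru)+\T:\na u,
\end{gather*}
together with \eqref{low} and \eqref{work}, show that
\begin{equation}\label{neg}
\|(\rho-1,\rho u,\rho|u|^2,\rho\phi)\|_{H^1(0,T;H^{-1})}\le C(T).
\end{equation}

\emph{Step 2. Approximate data.} Take $\ve=\ve_0/2$ and put $m_0=\rho_0\te_0$. The
hypotheses give $\rho_0-1,m_0-1\in L^2$. The velocity $u_0$ differs from an $L^6$
function by a constant, which is zero because $\sqrt{\rho_0}\,u_0\in L^2$. So
$u_0\in H^1$ by \eqref{poin}. Define smooth data satisfying \eqref{size} by
\[
(\rho_0^n,m_0^n)=\Big(1-\frac1n\Big)j_n*(\rho_0,m_0)+\frac1n(1,1),\quad
\te_0^n=\frac{m_0^n}{\rho_0^n},\quad u_0^n=j_n*u_0 .
\]
The function $(\rho,m)\mapsto Rh(\rho)+c\rho\Phi(m/\rho)$ is convex and vanishes
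at $(1,1)$. By Jensen's inequality, its integral does not increase under this
approximation. The kinetic energies converge, so $\limsup C_0^n\le C_0$. For
large $n$, Proposition \ref{global} gives solutions to which Step 1 applies.

\emph{Step 3. Passage to the limit.} On each interval $[\tau,T]$ with $\tau>0$,
$U^n$ is bounded in $L^\infty(\tau,T;W^{1,6})\cap H^1(\tau,T;L^2)$. By this,
\eqref{neg} and the Arzel\`a--Ascoli theorem, along a subsequence
\[
U^n\to U\ \text{ locally uniformly in }\R^3\times(0,\infty),\qquad
\rho^n-1\rightharpoonup\rho-1\ \text{ in }L^2\text{ for every }t\ge0 .
\]
Each density and flux in \eqref{cons} is affine in $(\rho,\na U)$, with
coefficients polynomial in $U$. So \eqref{cons} passes to the limit for $t>0$.
The temperature equation does too, because
\[
\T^n:\na u^n=\div(\T^nu^n)-u^n\cdot\div\T^n,
\]
and $\T^n$ and $\div\T^n=\rho^n\dot u^n$ converge weakly in $L^2(0,T;L^2)$.

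The bounds \eqref{bds} and \eqref{w4}--\eqref{w6} pass to the limit, and so do
the $H^1$ bounds on $u,\omega,G,\na\te$ at each $t>0$. They imply \eqref{w2}, and
by \eqref{poin} they imply $U\in L^2(0,T;H^1)$. By \eqref{neg}, the functions
$\rho-1$, $\rho u$, $\rho|u|^2$ and $\rho\phi$ belong to $C([0,\infty);H^{-1})$
and take the prescribed initial values. All fluxes and sources are locally
integrable up to $t=0$, so the weak formulations hold with these initial values.
Lemma \ref{dl} with $w=\rho-1$ and $p=2$, together with \eqref{bds}, completes
\eqref{w1}. Finally, \eqref{helly} holds by the same argument as before. With
\eqref{bds} and \eqref{w4}--\eqref{w6} it gives \eqref{w3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth
solutions for the 3-D Euler equations, {\it Comm. Math. Phys.} {\bf 94} (1984),
61--66.

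\bibitem{CK} Y. Cho, H. Kim, Existence results for viscous polytropic fluids with
vacuum, {\it J. Differential Equations} {\bf 228} (2006), 377--411.

\bibitem{D} B. Desjardins, Regularity of weak solutions of the compressible
isentropic Navier--Stokes equations, {\it Comm. Partial Differential Equations}
{\bf 22} (1997), 977--1008.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem{F} E. Feireisl, {\it Dynamics of Viscous Compressible Fluids}, Oxford
University Press, 2004.

\bibitem{Hoff} D. Hoff, Discontinuous solutions of the Navier--Stokes equations
for multidimensional flows of heat-conducting fluids, {\it Arch. Rational Mech.
Anal.} {\bf 139} (1997), 303--354.

\bibitem{HL} X. D. Huang, Jing Li, Global classical and weak solutions to the
three-dimensional full compressible Navier--Stokes system with vacuum and large
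oscillations, arXiv preprint, July 2011; {\it Arch. Ration. Mech. Anal.}
{\bf 227} (2018), 995--1059.

\bibitem{HLX2} X. D. Huang, Jing Li, Z. P. Xin, Serrin-type criterion for the
three-dimensional viscous compressible flows, {\it SIAM J. Math. Anal.} {\bf 43}
(2011), 1872--1886.

\bibitem{HLX} X. D. Huang, Jing Li, Z. P. Xin, Global well-posedness of classical
solutions with large oscillations and vacuum to the three-dimensional isentropic
compressible Navier--Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 65}
(2012), 549--585.

\bibitem{K} S. Kawashima, {\it Systems of a Hyperbolic-Parabolic Composite Type,
with Applications to the Equations of Magnetohydrodynamics}, Doctoral
dissertation, Kyoto University, 1983.

\bibitem{LXZ} S. Lai, H. Xu, J. Zhang, Well-posedness and exponential decay for
the Navier--Stokes equations of viscous compressible heat-conductive fluids with
vacuum, arXiv:2103.16332.

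\bibitem{Li} Jinkai Li, Global small solutions of heat conductive compressible
Navier--Stokes equations with vacuum: smallness on scaling invariant quantity,
{\it Arch. Ration. Mech. Anal.} {\bf 237} (2020), 899--919.

\bibitem{L1} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 1:
Incompressible Models}, Oxford University Press, 1996.

\bibitem{L2} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 2:
Compressible Models}, Oxford University Press, 1998.

\bibitem{Maj} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, 1984.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the
equations of motion of viscous and heat-conductive gases, {\it J. Math. Kyoto
Univ.} {\bf 20} (1980), 67--104.

\bibitem{Wen} H. Wen, Global wellposedness of compressible Navier--Stokes
equations with vacuum and smallness on scaling invariant quantity in $\R^3$,
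{\it Adv. Math.} {\bf 482} (2025), Paper No. 110628.

\bibitem{WZ} H. Wen, C. Zhu, Global solutions to the three-dimensional full
compressible Navier--Stokes equations with vacuum at infinity in some classes of
large data, {\it SIAM J. Math. Anal.} {\bf 49} (2017), 162--221.

\bibitem{XZ1} H. Xu, X. Zhong, Global well-posedness for the compressible
Navier--Stokes equations with vacuum and smallness on coefficient-coupled scaling
invariant quantity, arXiv:2606.16238.

\bibitem{XZ2} L. Xu, X. Zhong, Scaling-invariant smallness and global strong
solutions to the three-dimensional isentropic compressible Navier--Stokes
equations with a non-vacuum far-field density, arXiv:2611.22550.

\bibitem{Z} A. A. Zlotnik, Uniform estimates and stabilization of symmetric
solutions of a system of quasilinear equations, {\it Differ. Equ.} {\bf 36}
(2000), 701--716.

\end{thebibliography}
\end{document}
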